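\documentclass{amsart}
\usepackage{amsfonts,amsmath,amsthm}

\newcommand{\R}{\operatorname{Re}}
\newcommand{\I}{\operatorname{Im}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}
\title{Van der Corput constants and extremal polynomial phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the best constant in van der Corput's Lemma for the $n$th derivative is
$\frac4e(n+\log 2-\frac12)+o(1)$, and that it is less than $4(n!)^{1/n}$ for every $n\ge2$.
For polynomial phases we find the best constant exactly, in every degree, together with all
cases of equality.
\end{abstract}
\maketitle

\section{Sublevel sets and an explicit bound}

For $n\ge2$, let $K_n$ be the least constant such that
$$
\left|\int_a^be^{if(x)}\,dx\right|\le \frac{K_n}{\la^{1/n}}
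$$
whenever $f$ is real and $n$ times differentiable with $|f^{(n)}|\ge\la>0$ on $(a,b)$.
G.I. Arhipov, A.A. Karacuba and V.N. Cubarikov \cite{ar} proved that $K_n=O(n)$, and K.M. Rogers
\cite{ro} proved that $K_n/n\to4/e$. His bound and his example give
$$
\frac4e\Big(n-\frac12\log n\Big)-O(1)\le K_n\le\frac4e\Big(n+\frac32\log n\Big)+O(1).
$$
The value $K_2=3.3643\ldots$ was found by R. Kershner \cite{k1}, \cite{k2}. We know of no
improvement of Rogers' results for $n\ge3$.

In Section~\ref{sasym} we determine $K_n$ up to an error that tends to zero. In
Section~\ref{spoly}, after two sections of preparation, we solve the extremal problem for
polynomials of degree $n$ exactly. We begin with a bound that holds for all $n$.

\begin{theorem}\label{explicit}
For all $n\ge2$ we have $K_n\le4\big((n-1)\,(n-1)!\big)^{1/n}<4(n!)^{1/n}$.
\end{theorem}

\noindent In particular $K_n<2.12\,n$, where \cite{ro} has $2^{5/3}n$.

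By Darboux's theorem $f^{(n)}$ has constant sign. After changing the sign of $f$, shrinking the
interval and mollifying, we may suppose that $f$ is smooth on a compact interval $[a,b]$ and that
$f^{(n)}\ge\la$. After adding a constant to $f$, it suffices to bound $\int_a^b\cos f$ from above.

As in \cite{ro}, we close up the gaps in a set. If $E\subset[a,b]$ is a finite union of closed
intervals and $E^*$ is an interval of the same measure, we write $\xi:E^*\to E$ for the increasing
measure preserving map. It does not decrease distances.

\begin{lemma}\label{minor}
Suppose that $g$ is smooth and $g^{(m)}\ge m!\,\kappa>0$ on $[a,b]$. Then there is a real monic
polynomial $p$ of degree $m$ such that $|g\circ\xi|\ge\kappa|p|$ on $E^*$.
\end{lemma}

\begin{proof}
Let $z_1$ minimise $|g|$. Either $g(z_1)=0$ or $g$ has constant sign, so
$$
|g(x)|\ge|g(x)-g(z_1)|=|x-z_1||g_1(x)|,\qquad g_1(x)=\int_0^1g'(z_1+t(x-z_1))\,dt.
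$$
As $g_1^{(m-1)}\ge(m-1)!\,\kappa$, induction gives $|g(x)|\ge\kappa\prod_{j=1}^m|x-z_j|$ with
$z_j\in[a,b]$. The inverse of $\xi$ extends to a $1$-Lipschitz map of $[a,b]$ onto $E^*$, and we
take the images of the $z_j$ as the zeros of $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{explicit}]
The zeros of $f'f''$ divide $[a,b]$ into at most $2n-2$ intervals on which $f$ and $|f'|$ are
monotone. We traverse each of them in the direction of increasing $|f'|$, and keep only the first
component of $\{\cos f>0\}$ that we meet. This does not decrease $\int\cos f$, since the
substitution $y=f(x)$ shows that each later positive component is outweighed by the negative one
before it.

Let $E$ be the closure of what is kept, and let $E_\alpha=\{x\in E:\cos f(x)\ge\cos\alpha\}$ for
$0<\alpha<\pi/2$. By the theorem of Korkin and Zolotarev (see \cite{dl}), a monic polynomial of
degree $n-1$ has $L^1$ norm at least $4(\ell/4)^n$ on an interval of length $\ell$. Hence
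Lemma~\ref{minor}, applied to $f'$ and $E_\alpha$, gives
$$
\frac{4\la}{(n-1)!}\left(\frac{|E_\alpha|}4\right)^n\le\int_{E_\alpha}|f'|\le2\alpha(2n-2).
$$
Therefore
$$
\int_E\cos f=\int_0^{\pi/2}|E_\alpha|\sin\alpha\,d\alpha
\le4\left(\frac{(n-1)(n-1)!}{\la}\right)^{1/n}\int_0^{\pi/2}\alpha^{1/n}\sin\alpha\,d\alpha.
$$
The last integral is at most $1$ by Jensen's inequality, as both $\sin\alpha$ and
$\alpha\sin\alpha$ have integral $1$ over $[0,\pi/2]$.
\end{proof}

\section{Asymptotics of the best constant}\label{sasym}

The Chebyshev polynomials account for the leading term $4n/e$. The next term comes from the
Legendre polynomials.

\begin{theorem}\label{asym}
As $n\to\infty$,
$$
K_n=\frac4e\Big(n+\log2-\frac12\Big)+O(n^{-1/300}).
$$
\end{theorem}

The difficulty is that $f$ may stay near different multiples of $2\pi$ on different parts of the
interval. We show that for a nearly extremal $f$ the changes of level are rare. Away from them we
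use a local form of M. Riesz's interpolation formula (see \cite{zy}), and we suppress them with a
Bernstein--Szeg\H{o} weight (see \cite{sz}).

\begin{proof}
Suppose that $f^{(n)}\ge n!\,\mu>0$, and write $g=f'$, $A=\int_a^b\cos f\ge0$ and
$\delta=n^{-1/100}$. Throughout, $n$ is large and $c$ denotes a positive absolute constant. By
Stirling's formula, the upper bound will follow from
\begin{equation}\label{goal}
\mu A^n\le4^n\sqrt{\frac2{\pi en}}\,\big(1+O(\delta^{1/3})\big).
\end{equation}
We may suppose that $\mu A^n\ge4^n/n$.

\smallskip
\noindent\textit{Step 1: normalisation.}
As $\mu A^n$ is invariant under dilation, we can arrange that $E=\{|g|\le n^3\}$ has measure $2$.
The first derivative test, on at most $2n-2$ intervals, gives
\begin{equation}\label{AD}
A=2-\Delta+O(n^{-2}),\qquad\Delta=\int_E(1-\cos f),
\end{equation}
so that $\mu\ge c2^n/n$. We take $E^*=[-1,1]$ and write $\xi(X)=X+d(X)$. The function $d$ is
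nondecreasing, and after a translation $d(0)=0$.

For $0\le j\le n-1$ let $\eta_j=\cos(j\pi/(n-1))$, $d_j=d(\eta_j)$, and
$$
S=\sum_k\log(1+|d_k|/2),\qquad S_j=\sum_k\log(1+|d_j-d_k|/2).
$$
We have $|d_j-d_k|\ge|d_j|$ for at least half of the $k$, so
$S\le S_j+n\log(1+|d_j|/2)\le3S_j$. We now use the mean value theorem for divided differences and
the identity $\sum_j\prod_{k\ne j}|\eta_j-\eta_k|^{-1}=2^{n-2}$ from \cite{ro}. They give
$$
n\mu\le g[\xi(\eta_0),\ldots,\xi(\eta_{n-1})]
\le n^3\sum_je^{-S_j}\prod_{k\ne j}|\eta_j-\eta_k|^{-1}\le n^32^{n-2}e^{-S/3}.
$$
Thus $S=O(\log n)$. Also $A^n\ge2^nn^{-3}$, so $\Delta=O(n^{-1}\log n)$.

At least $cn\delta^{1/2}$ of the $\eta_j$ lie within $\delta$ of each of $\pm1$. The bound on $S$
therefore implies that $|d|\le1/(n\delta)$ on $[-1+\delta,1-\delta]$. Hence the interval
$I=[-1+2\delta,1-2\delta]$ lies between $\xi(-1+\delta)$ and $\xi(1-\delta)$, we have
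$|I\setminus E|\le2/(n\delta)$, and
\begin{equation}\label{bulk}
\int_I(1-\cos f)=O\big(1/(n\delta)\big).
\end{equation}

\smallskip
\noindent\textit{Step 2: local approximation.}
Let $r=n^{-2/3}$ and $\Omega(x)=n/\sqrt{1-x^2}$. We claim that for $|x|\le1-3\delta$ there is a
real polynomial $P$ with
\begin{equation}\label{approx}
\begin{aligned}
|g-P|&\le n^{-10}&&\text{on }[x-r,x+r],\\
|P(z)|&\le\exp\big(\delta^{-3}+\Omega(x)|\I z|\big)&&\text{for }|z-x|\le r.
\end{aligned}
\end{equation}
Let $k=\lceil\delta^{-2}\rceil$ and $N=n-2-k$. Let $t_1,\ldots,t_N$ be the zeros of the Chebyshev
polynomial $T_N$, let $z_j=\xi(t_j)$, and put
$$
q(z)=\prod_j(z-z_j),\qquad Q(z)=\prod_j\big(|z-z_j|+1/n\big).
$$
For $|z-x|\le r$ and $z^*=\R z+i(|\I z|+1/n)$ we have
$$
Q(z)\le2^{1-N}|T_N(z^*)|\prod_j\left(1+\frac{|d(t_j)|+1/n}{|z^*-t_j|}\right).
$$
The $j$th largest zero of $T_N$ is at most the $j$th largest of the nodes $\eta$, and both sets are
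symmetric, so $\sum_j\log(1+|d(t_j)|/2)\le S$. Hence the terms with $|t_j|>1-\delta$ contribute
$O(\delta^{-1}\log n)$ to the logarithm of the product. The other $t_j$ are $c\delta^{1/2}/n$
apart, and contribute $O(\delta^{-3/2}\log n)$. Finally,
$$
\log|T_N(z^*)|\le N|\I\arccos z^*|\le\Omega(x)|\I z|+O(\delta^{-1/2}).
$$
Altogether,
\begin{equation}\label{Q}
Q(z)\le2^{-N}\exp\big(\delta^{-2}+\Omega(x)|\I z|\big).
\end{equation}

We write $g=P_0+q\rho$, where $P_0$ is the Lagrange interpolant of $g$ at the $z_j$ and
$\rho(y)=g[z_1,\ldots,z_N,y]$. As $|q'(z_j)|\ge N2^{1-N}$, we have $|P_0|\le n^42^NQ$. Call the
points $y=\xi(\cos(j\pi/N))$ grid points. They satisfy $|q(y)|\ge2^{1-N}$ and lie at distance at
least $N^{-2}$ from the zeros of $q$, so $|\rho(y)|\le n^52^N$.

Since $N+k+1=n-1$, the function $\rho^{(k)}$ is increasing. On each side of $I$ there are $k+1$
grid points at mutual distances at least $\delta/(3k)$. On $I$ the function $\rho^{(k)}/k!$ lies
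between the two corresponding divided differences of $\rho$, so
$$
|\rho^{(k)}|/k!\le n^62^N(3k/\delta)^k\quad\text{on }I.
$$
Let $P_1$ be the Lagrange interpolant of $\rho$ at $k$ grid points of $[x-r,x+r]$ whose mutual
distances are at least $r/k$. Then $|P_1|\le n^62^N(2k)^k$ on the disc $|z-x|\le r$, and
$|\rho-P_1|\le n^62^N(6kr/\delta)^k$ on $[x-r,x+r]$. As $6kr/\delta\le n^{-1/2}$, it follows from
(\ref{Q}) that $P=P_0+qP_1$ satisfies (\ref{approx}).

\smallskip
\noindent\textit{Step 3: good points.}
Let $s=\delta^{-8}/n$, and let $G$ be the set of $x$ with
$$
|x|\le1-3\delta\quad\text{and}\quad\int_{x-s}^{x+s}(1-\cos f)\le n^{-3/2}.
$$
Fix $x\in G$, and let $\gamma$ be the maximum of $|g|$ on $[x-s,x+s]$. Note that
$n\le\Omega(x)\le n\delta^{-1/2}$. By (\ref{approx}) and Cauchy's estimates on $|z-x|=2s$, the
function $g$ is within $2n^{-10}$ of a polynomial of degree $D=\lceil\delta^{-9}\rceil$ on this
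interval. If $\gamma\ge1$, Markov's inequality provides a subinterval of length $\ell=s/(4D^2)$ on
which $\gamma/2\le|g|\le\gamma$. Substituting $y=f$ there, we find that
$$
c\,\ell\min(1,\gamma\ell)^2\le n^{-3/2}.
$$
Hence $\gamma s=O(n^{-1/4}\delta^{-23})=O(\delta^2)$, which is also true if $\gamma<1$. It follows
that $[x-s,x+s]\subset E$, and that on this interval $f$ differs from a fixed multiple of $2\pi$ by
a function $\theta$ with $|\theta|\le\delta$.

Let $F(z)=\theta(x)+\int_x^zP$, and put $\Omega'=(1+\delta)\Omega(x)$, $H=\delta^{-5}/n$ and
$j_0=\lfloor\delta^{-8}/4\rfloor$. We integrate
$$
\frac{F(x+z)\,e^{-z^2/H^2}}{z^2\cos\Omega'z}
$$
around the rectangle $|\R z|\le j_0\pi/\Omega'$, $|\I z|\le H$. By (\ref{approx}) the integral is
$O(\exp(-c\delta^{-4}))$, because $\delta\,\Omega(x)H\ge\delta^{-4}$ on the horizontal sides and
$(\R z/H)^2\ge c\delta^{-5}$ on the vertical sides. The residue at $0$ is $P(x)$, and the other
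poles are the points $s_j(x)=(j+\frac12)\pi/\Omega'\in[-s,s]$. Thus
$$
\frac{|g(x)|}{\Omega'}\le\sum_{-j_0\le j<j_0}\frac{|\theta(x+s_j(x))|}{\pi^2(j+\frac12)^2}+O(n^{-10}).
$$
The weights sum to at most $1$, the maps $x\mapsto x+s_j(x)$ have derivative $1+O(\delta)$ for
$|x|\le1-3\delta$ and take $G$ into $E$, and $\theta^2\le2(1+\delta)(1-\cos f)$. By Minkowski's
inequality,
\begin{equation}\label{bern}
\int_G(1-x^2)g(x)^2\,dx\le2n^2\big(1+O(\delta)\big)(\Delta+n^{-2}).
\end{equation}

\smallskip
\noindent\textit{Step 4: the weight.}
Let $Z$ be the set of $\vartheta\in\mathbb R/2\pi\mathbb Z$ such that $|\cos\vartheta|>1-4\delta$ or
$\xi(\cos\vartheta)\notin G$. By (\ref{bulk}), the points $X$ with $|X|\le1-4\delta$ and
$\xi(X)\notin G$ are covered by $O(n^{1/2}/\delta)$ intervals of length $O(s)$. Hence the
$r$-neighbourhood of $Z$ has measure $O(\delta^{1/2})$. Let $\chi$ be an even smooth function
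supported in this neighbourhood, with $0\le\chi\le1$, $\chi=1$ on $Z$, and $\chi^{(l)}=O_l(r^{-l})$.
The function
$$
V_0=n^{10}\chi+(1-\chi)|\sin\vartheta|^{-3}
$$
has $l$th derivative $O_l(n^{10+2l/3})$. Truncating its Fourier series and adding $\delta$, we obtain
a trigonometric polynomial $V$ of degree at most $n$ with $V_0\le V\le V_0+2\delta$. By the
Fej\'er--Riesz theorem, $V=|B(e^{i\vartheta})|^2$ for a polynomial $B$ of degree at most $n$ with no
zeros in the closed unit disc, and
$$
|B(0)|^2=\exp\left(\frac1{2\pi}\int_0^{2\pi}\log V\right)\le8+O(\delta^{1/3}).
$$

Lemma~\ref{minor} gives a real monic $p$ of degree $n-1$ with $|g\circ\xi|\ge n\mu|p|$. On the unit
circle, with normalised measure, the functions $1$ and $z^{2n-2}\overline B/B$ are orthonormal. The
inner product of $(2z)^{n-1}p((z+z^{-1})/2)/B(z)$ with each of them has modulus $1/|B(0)|$. By
Bessel's inequality,
\begin{align*}
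\frac{2n^2\mu^2}{4^{n-1}|B(0)|^2}&\le\frac1\pi\int_0^\pi\frac{g(\xi(\cos\vartheta))^2}{V(\vartheta)}\,d\vartheta\\
&\le n^{-4}+\frac{1+\delta}\pi\int_G(1-x^2)g(x)^2\,dx,
\end{align*}
where the two terms come from $Z$ and from its complement. With $\Delta'=\Delta+2n^{-2}$, we
conclude from (\ref{AD}) and (\ref{bern}) that
$$
\mu A^n\le4^n\sqrt{2\Delta'/\pi}\;e^{-n\Delta'/2}\big(1+O(\delta^{1/3})\big).
$$
The function $\sqrt{\Delta'}e^{-n\Delta'/2}$ is largest at $\Delta'=1/n$, and this proves
(\ref{goal}).

\smallskip
\noindent\textit{Step 5: sharpness.}
Let $f$ be $\sqrt2$ times the Legendre polynomial of degree $n$, on $[-1,1]$. Then
$\mu=2^{1/2-n}\binom{2n}n$ and $A\ge2-\frac12\int f^2=2-2/(2n+1)$, so
\begin{equation}\label{leg}
\mu A^n\ge\sqrt2\binom{2n}n\Big(1-\frac1{2n+1}\Big)^n=4^n\sqrt{\frac2{\pi en}}\,\big(1+O(1/n)\big).
\end{equation}
This is the required lower bound.
\end{proof}

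\section{A quadrature formula}

From now on $f$ is a real monic polynomial of degree $n\ge2$, and $\mathcal P_m$ denotes the real
polynomials of degree at most $m$. We show that every local maximum of $\int_a^b\cos f$ carries a
quadrature formula of Lobatto type with positive weights, even though $\cos f$ may change sign.

\begin{lemma}\label{local}
Suppose that $a<b$ and that $(f,a,b)$ is a local maximum of $\int_a^b\cos f$. Then $f'$ has $n-1$
simple zeros $c_1<\ldots<c_{n-1}$ in $(a,b)$, at which $\cos f>0$, and
$$
e^{if(a)}=(-1)^ni,\qquad e^{if(b)}=i.
$$
Furthermore, with $c_0=a$ and $c_n=b$, there are weights $m_j>0$ such that $m_0=1/|f'(a)|$,
$m_n=1/|f'(b)|$ and
$$
\int_a^bge^{if}=\sum_{j=0}^nm_jg(c_j),\qquad g\in\mathcal P_{n-1}.
$$
\end{lemma}

\begin{proof}
The first variation gives $\cos f(a)=\cos f(b)=0$ and $\int_a^bg\sin f=0$ for
$g\in\mathcal P_{n-1}$. The Hessian with respect to $b$ and the constant term of $f$ is negative
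semidefinite with off-diagonal entries $\pm1$, so $f'(b)\sin f(b)>0$. Similarly
$f'(a)\sin f(a)<0$. Put $m_a=1/|f'(a)|$, $m_b=1/|f'(b)|$, and
$$
N(g)=\int_a^bg\cos f-m_ag(a)-m_bg(b).
$$
Integration by parts gives
\begin{equation}\label{parts}
N(f'g)=-\int_a^bg'\sin f,\qquad\int_a^bf'g\sin f=\int_a^bg'\cos f.
\end{equation}
We replace $f$ by $f+tg$, where $g\in\mathcal P_{n-1}$, and move the endpoints so that the phase
keeps its values there. At $t=0$ the second derivative of the integral is $-N(g^2)$, and the third is
\begin{equation}\label{third}
\int_a^bg^3\sin f-m_a(g^3/f')'(a)-m_b(g^3/f')'(b).
\end{equation}

By (\ref{parts}), the restriction of $N$ to $\mathcal P_{2n-1}$ factors through the algebra
$\mathbb R[x]/(f')$, and it is nonnegative on squares. An element of this algebra that is positive
at the real zeros of $f'$ and nonzero at the other zeros is a square. By continuity, $N$ is
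nonnegative on every element that is nonnegative at the real zeros. Hence
\begin{equation}\label{lob}
\int_a^bg\cos f=\sum_cm_cg(c),\qquad g\in\mathcal P_{2n-1},
\end{equation}
where $c$ runs over $a$, $b$ and the distinct real zeros of $f'$, and $m_c\ge0$.

\smallskip
\noindent\textit{The real zeros are simple and have positive weight.}
Suppose that a real zero $c$ is multiple or has $m_c=0$. Let $r$ be the monic polynomial whose zeros
are the real zeros of $f'$ of positive weight, each taken once. Then $r$ and $f'/(x-c)$ belong to
$\mathcal P_{n-2}$, and $N(g^2)=0$ on their span. So (\ref{third}) vanishes on this span too. Taking
the part that is linear in $f'/(x-c)$, and writing $G=r^2/(x-c)$, we get
$$
\int_a^bf'G\sin f-m_aG'(a)-m_bG'(b)=0.
$$
Now $G=G_0+r(c)^2/(x-c)$ with $G_0$ a polynomial, and the integral equals
$\sum_{c'}m_{c'}G_0'(c')$ by (\ref{parts}) and (\ref{lob}). The left-hand side is therefore
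$m_cr'(c)^2$ if $m_c>0$, and $r(c)^2\sum_{c'\ne c}m_{c'}(c'-c)^{-2}$ if $m_c=0$. Both are positive,
which is a contradiction.

\smallskip
\noindent\textit{All the zeros are real.}
Consider
$$
C(z)=\int_a^b\frac{e^{if(x)}}{x-z}\,dx,\qquad U(z)=\int_a^b\frac{\cos f(x)}{x-z}\,dx,\qquad
M(z)=\sum_c\frac{m_c}{c-z}.
$$
We integrate $C'$ by parts and apply the quadrature to $(f'(x)-f'(z))/(x-z)$. The boundary terms
cancel the terms containing $f'(a)$ and $f'(b)$, and we obtain
\begin{equation}\label{ode}
C'=if'(C-M).
\end{equation}
Together with its conjugate, this gives $\big(\frac1{f'}\frac d{dz}\big)^2U+U=M$.

Suppose that $\zeta$ is a non-real zero of $f'$. In a local coordinate $\omega$ at $\zeta$ we have
$f-f(\zeta)=\omega^\nu$ with $\nu\ge2$, and $U=\sum u_l\omega^l$. As $M$ has a simple zero at
infinity, it separates the $n$ solutions of $f(z)=y$ when $y$ is large, and hence for all but
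finitely many $y$. So $M$ is not a function of $f$ near $\zeta$, and neither is $U$. Let $l$ be the
least index not divisible by $\nu$ with $u_l\ne0$.

For small $t\in\mathbb C$ there is a polynomial $f_t\in f+\mathcal P_{n-2}$, depending smoothly on
$t$, with $f_0=f$ and the following properties. Each critical point other than $\zeta,\bar\zeta$
persists with the same multiplicity and critical value, and $f_t(w)-f(\zeta)$ is divisible by
$(w-\zeta_t)^{\nu-1}(w-\zeta_t-t)$ for some $\zeta_t$ near $\zeta$. Indeed, with the positions of
these points among the unknowns, there are as many equations as unknowns. In the kernel of the
linearisation at $t=0$ the variation of $f$ is divisible by $f'$, so it vanishes, and then so do the
variations of the points. Thus the implicit function theorem applies.

Outside small fixed discs about $\zeta$ and $\bar\zeta$, the equation $f_t\circ\chi_t=f$ has a
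holomorphic solution $\chi_t$ close to the identity. It is real on $\mathbb R$ and is $z+O(1/z)$ at
infinity. By Cauchy's formula,
$$
\int_{\chi_t(a)}^{\chi_t(b)}\cos f_t-\int_a^b\cos f=\int_a^b(\chi_t'-1)\cos f
=2\R\frac1{2\pi i}\oint U\,d\chi_t,
$$
where the contour is a small circle about $\zeta$. In the variable $w=\chi_t(z)$ we have
$$
\omega=\beta_t(w)(w-\zeta_t)\Big(1-\frac t{w-\zeta_t}\Big)^{1/\nu},
$$
with $\beta_t$ holomorphic and nonzero near $\zeta$. The powers of $\omega^\nu$ integrate to zero.
For the remaining terms we shrink the contour to $|w-\zeta_t|=2|t|$, and find that
$$
\frac1{2\pi i}\oint U\,d\chi_t=u_l\,\beta_0(\zeta)^l\binom{l/\nu}{l+1}(-t)^{l+1}+O(|t|^{l+2}).
$$
The coefficient is nonzero, so the real part is positive for some arbitrarily small $t$. This
contradicts maximality.

\smallskip
\noindent\textit{The position of the zeros.}
We now know that $f$ has $n$ intervals of monotonicity. We number them $k=0,\ldots,n-1$ from the
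left, so that $f'$ has sign $\ep_k=(-1)^{n-1-k}$ on the $k$th, and write $x_k$ for the inverse of $f$
there. As the critical values are real, $x_k$ extends holomorphically to both half-planes, and
$\ep_kx_k$ maps each half-plane into itself. So does $M$. Solving (\ref{ode}) along vertical lines,
on which $C\circ x_k$ does not grow exponentially, we get
\begin{equation}\label{rep}
C(x_k(y))=\int_0^\infty e^{-\tau}M(x_k(y-i\tau))\,d\tau,\qquad\I y<0.
\end{equation}
Of the two points $x_{j-1}(f(c_j)-it)$ and $x_j(f(c_j)-it)$, where $t>0$, one, $z_+$, lies in the
upper half-plane and the other, $z_-$, in the lower. By (\ref{rep}) and Fatou's lemma,
\begin{equation}\label{jump}
\liminf_{t\to0}\ \I\big(C(z_+)-C(z_-)\big)>0.
\end{equation}
By Plemelj's formula the limit is $2\pi\cos f(c_j)$ if $c_j\in(a,b)$, and it is $0$ otherwise. Thus
$c_j\in(a,b)$ and $\cos f(c_j)>0$. The signs of $f'(a)$ and $f'(b)$ now determine $e^{if(a)}$ and
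$e^{if(b)}$.
\end{proof}

\section{Stable points}

At a local maximum the phase may make several full turns between consecutive nodes. To compare
local maxima, we make the numbers of turns into continuous parameters.

Let $\ep_j=(-1)^{n-1-j}$ for $0\le j\le n$, and fix $\alpha_0=\alpha_n=\pi/2$. Our variables are
$\alpha=(\alpha_1,\ldots,\alpha_{n-1})$ and $\sigma=(\sigma_0,\ldots,\sigma_{n-1})$, subject to
$$
h_k=\alpha_k+\alpha_{k+1}+\sigma_k>0,\qquad0\le k\le n-1.
$$
We put $\theta_j=-\ep_j\alpha_j$ and $v_j=\theta_j+\sum_{k<j}\ep_k\sigma_k$, so that
$v_{k+1}-v_k=\ep_kh_k$.

C. Davis \cite{da} proved that any $n-1$ real numbers which alternately rise and fall are the
successive critical values of a real polynomial of degree $n$. Given the sign of its leading
coefficient, it is unique up to an increasing affine change of variable. So there is a unique
$f\in x^n+\mathcal P_{n-2}$, with unique points $c_0<\ldots<c_n$, such that $f(c_j)=v_j$ for all $j$
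and $f'(c_j)=0$ for $0<j<n$. By the inverse function theorem it depends smoothly on the $v_j$, and
$$
\frac{\partial f}{\partial v_j}=\ell_j,\qquad\ell_j(x)=\frac{f'(x)}{f''(c_j)(x-c_j)},\qquad0<j<n.
$$

Let $\gamma_j$ be the contour of steepest descent that arrives at $c_j$ along $x_{j-1}(v_j+it)$ and
leaves along $x_j(v_j+it)$, where $t\ge0$. The contour $\gamma_0$ only leaves, and $\gamma_n$ only
arrives. We define
$$
L_j(g)=e^{i(\theta_j-v_j)}\int_{\gamma_j}ge^{if}\,dz,\qquad L=\sum_{j=0}^nL_j,\qquad
J(\alpha,\sigma)=\R L(1).
$$
If $\sigma\in(2\pi\mathbb Z)^n$, then $L(g)=\int_{c_0}^{c_n}ge^{if}$ for polynomials $g$, by Cauchy's
theorem.

In analogy with the previous section, let $m_0=1/|f'(c_0)|$, $m_n=1/|f'(c_n)|$, and
$\widetilde L(g)=L(g)-m_0g(c_0)-m_ng(c_n)$. Integration by parts gives $\widetilde L(f'g)=iL(g')$. So
with the complex weights $m_j=\widetilde L(\ell_j)$, $0<j<n$, we have
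\begin{equation}\label{quad}
L(g)=\sum_{j=0}^nm_jg(c_j),\qquad g\in\mathcal P_{n-1}.
\end{equation}

We will need the derivatives of these quantities. The formulae are a variant, with endpoints, of the
Darboux--Egoroff equations for oscillatory integrals; see \cite{du}. For $0<l<n$ write
$\partial_l=\partial/\partial\theta_l=-\ep_l\,\partial/\partial\alpha_l$, with $\sigma$ fixed. For a
fixed polynomial $g$, and $g_l=(g-g(c_l))/(x-c_l)$, we have
\begin{equation}\label{dL}
\partial_lL(g)=i\widetilde L(g\ell_l)=im_lg(c_l)-L(g_l')/f''(c_l).
\end{equation}
In particular,
\begin{equation}\label{dJ}
\partial_lJ=-\I m_l=-\I L(\ell_l).
\end{equation}
For $j\ne l$ put $\Gamma_{lj}=1/(f''(c_l)(c_j-c_l)^2)$. Direct differentiation gives
$\partial_lc_j=-\Gamma_{lj}(c_j-c_l)$, and $\partial_lm_j=\Gamma_{lj}m_j$ when $j$ is $0$ or $n$. We
insert (\ref{quad}) in both sides of (\ref{dL}). The terms $g'(c_j)$ with $j\ne l$ cancel, leaving
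\begin{align*}
\sum_j(\partial_lm_j)g(c_j)={}&im_lg(c_l)+\sum_{j\ne l}\Gamma_{lj}m_j\big(g(c_j)-g(c_l)\big)\\
&-m_l\Big(g'(c_l)\partial_lc_l+\frac{g''(c_l)}{2f''(c_l)}\Big).
\end{align*}
Taking $g=\ell_j$, we obtain
\begin{equation}\label{dm}
\partial_lm_j=\Gamma_{lj}m_j+R_{lj}m_l\quad(j\ne l),\qquad
\partial_lm_l=im_l-\sum_{j\ne l}\Gamma_{lj}m_j+R_{ll}m_l,
\end{equation}
where the $R_{lj}$ are real smooth functions, and the sum includes $j=0$ and $j=n$.

We call $(\alpha,\sigma)$ \emph{stable} if, for $0<j<n$, we have $|\alpha_j|<\pi/2$ and $m_j$ is real
and positive. By (\ref{dJ}) and (\ref{dm}), $\alpha$ is then a critical point of $J(\cdot,\sigma)$
with Hessian $-\operatorname{diag}(m_1,\ldots,m_{n-1})$. The comparison rests on the following signs.

\begin{lemma}\label{signs}
Suppose that all the $m_j$ are real and nonnegative at $(\alpha,\sigma)$. Then, for $0<j<n$ and
$0\le k<n$,
$$
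\cos\alpha_j>0,\qquad\frac{\partial J}{\partial\sigma_k}<0,\qquad
\frac{\partial^2J}{\partial\sigma_k\partial\alpha_j}>0.
$$
\end{lemma}

\begin{proof}
Let $C(z)=L(1/(\cdot-z))$, for $z$ off the contours, and $M(z)=\sum m_j/(c_j-z)$. From (\ref{quad})
we obtain (\ref{ode}), (\ref{rep}) and (\ref{jump}) exactly as before. The points $z_+$ and $z_-$
approach $c_j$ perpendicularly to $\gamma_j$, from its left and its right respectively. So the limit
in (\ref{jump}) is $2\pi\cos\theta_j$, which proves the first inequality.

Fix $k$, and let
$$
D(g)=\sum_{l>k}\big(L_l(g)-m_lg(c_l)\big).
$$
A change in $\sigma_k$ moves the $v_l$ with $l>k$ and fixes the $\theta_l$. Hence
$$
\ep_k\frac{\partial}{\partial\sigma_k}L(g)=\sum_{k<l<n}\partial_lL(g)+im_ng(c_n)-i\sum_{l>k}L_l(g).
$$
We combine this with (\ref{dL}) and (\ref{dJ}). As $L$ is real on $\mathcal P_{n-1}$ at our point, we
get
\begin{equation}\label{dsigma}
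\frac{\partial J}{\partial\sigma_k}=\ep_k\I D(1),\qquad
\frac{\partial^2J}{\partial\sigma_k\partial\alpha_j}=-\ep_j\ep_k\R D(\ell_j).
\end{equation}

Choose $y_0$ between $v_k$ and $v_{k+1}$, different from all the $v_l$, and let $\Lambda$ be the curve
$x_k(y_0+i\mathbb R)$, oriented from the lower half-plane to the upper. It meets no $\gamma_l$, and
those with $l>k$ lie to its right. For $g\in\mathcal P_{n-2}$ we claim that
$$
D(g)=\frac1{2\pi i}\int_\Lambda g(z)\big(C(z)-M(z)\big)\,dz.
$$
Indeed, by (\ref{quad}) the integrand is the value of the functional $L-\sum m_l\delta_{c_l}$ at
$$
x\mapsto\frac{g(x)(x-c_0)}{(x-z)(z-c_0)}.
$$
The distance from $x\in\gamma_l$ to $\Lambda$ is at least a negative power of $2+|x|$, while $e^{if}$
decays exponentially on $\gamma_l$. So we may integrate in $z$ first, and the claim follows from the
residue theorem.

Let $W=M\circ x_k$, and note that $W'(y_0+it)=O(|t|^{-1-1/n})$. Formula (\ref{rep}) persists on the
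whole line $\R y=y_0$, and an integration by parts turns it into
$$
(C-M)(x_k(y))=-i\int_0^\infty e^{-\tau}W'(y-i\tau)\,d\tau.
$$
Writing $\phi=(g/f')\circ x_k$, we deduce that
\begin{equation}\label{Dg}
\begin{aligned}
\ep_kD(g)&=-i\int_0^\infty e^{-\tau}\Phi(\tau)\,d\tau,\\
\Phi(\tau)&=\frac1{2\pi}\int_{\mathbb R}\phi(y_0+it+i\tau)\,W'(y_0+it)\,dt.
\end{aligned}
\end{equation}

Let $F$ be one of $x_k$, $W$ and $F_j=1/(c_j-x_k)$. Then $\ep_kF$ maps the upper half-plane into
itself, is real and analytic near $y_0$, and is $o(|y|)$ at infinity. By Nevanlinna's representation
(see \cite{do}), there is a positive measure $\nu_F$, vanishing near $0$, such that
$$
\ep_kF'(y_0+it)=\int\frac{d\nu_F(s)}{(s-it)^2}=\int_{\mathbb R}\widehat F(\omega)e^{i\omega t}\,d\omega,
\quad\text{where}\quad\widehat F(\omega)=|\omega|\int_{s\omega>0}e^{-s\omega}\,d\nu_F(s).
$$
The function $\widehat F$ is nonnegative and integrable. By Fourier inversion,
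\begin{align*}
B(F)&:=\R\frac1{2\pi}\int_0^\infty e^{-\tau}\int_{\mathbb R}F'(y_0+it+i\tau)\,W'(y_0+it)\,dt\,d\tau\\
&\phantom{:}=\int_{\mathbb R}\frac{\widehat F(\omega)\widehat W(-\omega)}{1+\omega^2}\,d\omega.
\end{align*}
Now $W'=M'(x_k)/f'(x_k)$ is unbounded at both $v_k$ and $v_{k+1}$, since $M'>0$ on $\mathbb R$ and $M$
has poles at $c_0$ and $c_n$. So $\nu_W$ has mass on both sides of $0$, and $\widehat W(\omega)>0$ for
$\omega\ne0$. As $F$ is not constant, $B(F)>0$.

When $g=1$ we have $\phi=x_k'$, so (\ref{dsigma}) and (\ref{Dg}) give
$\partial J/\partial\sigma_k=-B(x_k)<0$. When $g=\ell_j$ we have $\phi=-F_j/f''(c_j)$. Here we use
$\int e^{-\tau}\Phi=\Phi(0)+\int e^{-\tau}\Phi'$, and note that $\Phi(0)$ is real by the symmetry
$t\mapsto-t$. This gives $\ep_k\R D(\ell_j)=-B(F_j)/f''(c_j)$. As $f''(c_j)$ has sign $\ep_j$, the
mixed derivative equals $B(F_j)/|f''(c_j)|>0$.
\end{proof}

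\begin{lemma}\label{path}
Suppose that $(\alpha,\sigma)$ is stable and that $u\in[0,\infty)^n$ is nonzero. Then there is a
smooth path of stable points $(\alpha(\tau),\sigma+\tau u)$, $0\le\tau<\infty$, with
$\alpha(0)=\alpha$, and $J$ is strictly decreasing along it.
\end{lemma}

\begin{proof}
By the implicit function theorem the path exists on a maximal interval $[0,\tau_*)$. By
Lemma~\ref{signs}, $J$ is strictly decreasing there, and
$$
m_j\frac{d\alpha_j}{d\tau}=\beta_j:=\sum_ku_k\frac{\partial^2J}{\partial\sigma_k\partial\alpha_j}>0.
$$
Suppose that $\tau_*<\infty$. The $\alpha_j$ and $h_k$ are increasing and bounded, so the path
converges to a point with $h_k>0$ and $m_j\ge0$. Lemma~\ref{signs} applies at this point too. Thus
$|\alpha_j|<\pi/2$ in the limit, and the $\beta_j$ lie between two positive constants along the path.

Since $m_0$ is bounded below and $\ep_l\Gamma_{lj}>0$, the real parts of (\ref{dm}) give
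$$
\frac{dm_j}{d\tau}=\sum_{0<l<n}\frac{\beta_l}{m_l}\R\frac{\partial m_j}{\partial\alpha_l}+O(1)
\ge\frac{c}{m_j}-c'\sum_{0<l<n}\frac{m_j}{m_l},
$$
with $c,c'>0$ independent of $\tau$. So the least of $m_1,\ldots,m_{n-1}$ increases whenever it is
small, and it cannot tend to zero. The limit is therefore stable and the path can be continued,
contrary to the choice of $\tau_*$.
\end{proof}

\begin{lemma}\label{unique}
For each $\sigma$ there is at most one $\alpha$ such that $(\alpha,\sigma)$ is stable.
\end{lemma}

\begin{proof}
We first replace $\sigma$ by $\sigma+\tau(1,\ldots,1)$ and let $\tau\to\infty$. Uniformly for
$\alpha\in[-\pi/2,\pi/2]^{n-1}$, the polynomial $f(\tau^{1/n}z)/\tau$ converges to one for which every
$h_k$ is $1$. Laplace's method on the contours $\gamma_j$ gives, uniformly in $\alpha$,
$$
m_j=\tau^{1/n-1/2}\big(\kappa_je^{i\ep_j(\pi/4-\alpha_j)}+o(1)\big),\qquad0<j<n,
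$$
with constants $\kappa_j>0$. By scaling, $m_0$ and $m_n$ are $O(\tau^{1/n-1})$, and $\Gamma_{lj}$ and
$R_{lj}$ are $O(1/\tau)$. So for large $\tau$ every stable $\alpha$ lies in $[0,\pi/2]^{n-1}$, and by
(\ref{dJ}) and (\ref{dm}) the function $J$ is strictly concave on this cube. Hence there is at most
one stable $\alpha$ for large $\tau$.

Now take two stable points with the same $\sigma$, and continue both in the direction $(1,\ldots,1)$
by Lemma~\ref{path}. The set of $\tau$ at which the paths agree is nonempty and closed. It is also
open, because the Hessian is nonsingular. So the paths agree at $\tau=0$.
\end{proof}

\section{Polynomial phases}\label{spoly}

Let $C_n$ be the least constant such that
\begin{equation}\label{poly}
\left|\int_a^be^{if(x)}\,dx\right|\le\frac{C_n}{|a_n|^{1/n}}
\end{equation}
for all $a<b$ and all real polynomials $f(x)=a_0+\dots+a_nx^n$ of degree $n$. Rogers \cite{ro} showed
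that $C_n<11/2$ and that $C_n\to4$. He raised the problem of finding $C_n$, and suggested that the
limit might be approached from below.

\begin{theorem}\label{main}
For each $n\ge2$ there is a unique real polynomial $p_n$ of degree $n$ such that $|p_n|\le\pi/2$ on
$[-1,1]$, $p_n(1)=\pi/2$, and
$$
\int_{-1}^1x^k\sin p_n(x)\,dx=0,\qquad k=0,\ldots,n-1.
$$
Its leading coefficient $\mu_n$ is positive, and
$$
C_n=\mu_n^{1/n}\int_{-1}^1\cos p_n(x)\,dx.
$$
Equality holds in (\ref{poly}) if and only if $f(x)$ differs by a constant from
$\pm p_n\big(\frac{2x-a-b}{b-a}\big)$.
\end{theorem}

\begin{proof}
Let $\Psi(y)=\cos y$ for $|y|\le\pi/2$, and $\Psi(y)=\pi/2-|y|$ otherwise. This function is concave
and continuously differentiable. For $p\in\mathcal P_n$ with coefficient $\mu\ge0$ of $x^n$, let
$$
\mathcal F(p)=\mu^{1/n}\int_{-1}^1\Psi(p).
$$
The integral is negative when $p$ is large, so $\mathcal F$ attains a positive maximum. Where
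$\mathcal F>0$, it is stationary exactly when
\begin{equation}\label{stat}
\int_{-1}^1g\,\Psi'(p)=0\quad\text{for all }g\in\mathcal P_{n-1},\qquad\Psi(p(\pm1))=0.
\end{equation}
Indeed, the choice $g=p'$ gives $\Psi(p(1))=\Psi(p(-1))$, and given the first condition, the equation
for $\mu$ reads $\int(x\Psi(p))'=0$.

Let $p$ be a maximiser. Suppose that $\Psi(p)$ attains its minimum over $[-1,1]$ at an interior point
$c$. Then $p'(c)=0$. With $V=\Psi(p)-\Psi(p(c))\ge0$ and $g=p'/(x-c)$, we get
$$
0=\int_{-1}^1\frac{V'(x)}{x-c}\,dx=\frac{V(1)}{1-c}+\frac{V(-1)}{1+c}+\int_{-1}^1\frac{V(x)}{(x-c)^2}\,dx>0,
$$
which is absurd. Hence $|p|<\pi/2$ on $(-1,1)$. By orthogonality $p$ changes sign $n$ times there, so
$p(1)=\pi/2$ and $p'(\pm1)\ne0$. This proves the existence of $p_n$.

Conversely, a polynomial with the stated properties has $n$ zeros in $(-1,1)$, so its leading
coefficient is positive, and it satisfies (\ref{stat}). It is thus a stationary point of the concave
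function $\log\mathcal F$, and so a maximiser. There cannot be two such polynomials, since the cosine
is strictly concave on $[-\pi/2,\pi/2]$ and their mean would do better.

We dilate $p_n$ to make it monic, and obtain a triple $(f_*,a_*,b_*)$. For a nearby triple $(f,a,b)$,
let $a'$ and $b'$ be the simple zeros of $\cos f$ near $a_*$ and $b_*$. Then
$$
\int_a^b\cos f\le\int_{a'}^{b'}\Psi(f)\le\mathcal F(p_n)=\int_{a_*}^{b_*}\cos f_*.
$$
So $(f_*,a_*,b_*)$ is a local maximum. By Lemma~\ref{local} it gives a stable point $(\alpha^*,0)$,
with $J(\alpha^*,0)=\mathcal F(p_n)$.

Next, $C_n$ is the supremum of $\int_a^b\cos f$ over monic $f$ and $a<b$, and we check that it is
attained. By the first derivative test, the integral is at most
$|\{x\in[a,b]:|f'(x)|\le R\}|+4n/R$ for every $R>0$. This measure tends to zero if the diameter of the
set of complex zeros of $f'$ tends to infinity. So, after translating and reducing the constant term
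modulo $2\pi$, a maximising sequence has bounded coefficients. By the same estimate its intervals all
meet a fixed bounded interval, outside which $f'$ is monotone on each side and $|f'|\ge1$. As in the
proof of Theorem~\ref{explicit}, we may discard what lies beyond the first positive component on each
side. The endpoints are then bounded, and a subsequence converges to a maximiser $(f,a,b)$.

We apply Lemma~\ref{local} to any such maximiser. For $0<j<n$ there are $\alpha_j\in(-\pi/2,\pi/2)$
with $f(c_j)\equiv-\ep_j\alpha_j$ modulo $2\pi$, and this congruence holds for $j=0$ and $j=n$ as well.
The numbers
$$
\sigma_k=|f(c_{k+1})-f(c_k)|-\alpha_k-\alpha_{k+1}
$$
are multiples of $2\pi$ and exceed $-\pi$, so they are nonnegative. Up to translation and a multiple
of $2\pi$, the polynomial attached to $(\alpha,\sigma)$ is $f$. Thus $(\alpha,\sigma)$ is stable and
$J(\alpha,\sigma)=C_n$.

Suppose that $\sigma\ne0$. The path of Lemma~\ref{path} that starts at $(\alpha^*,0)$ in the direction
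$\sigma$ passes through $(\alpha,\sigma)$, by Lemma~\ref{unique}. Hence
$C_n=J(\alpha,\sigma)<J(\alpha^*,0)\le C_n$, a contradiction. So $\sigma=0$, and $\alpha=\alpha^*$ by
Lemma~\ref{unique}. This gives the value of $C_n$. It also gives the cases of equality, on undoing
the dilation, the change of sign and the addition of a constant.
\end{proof}

The phase in (\ref{leg}) is a polynomial, and $(n!)^{1/n}C_n\le K_n$. So Theorems~\ref{explicit}
and~\ref{asym} have the following consequence, which confirms Rogers' suggestion.

\begin{corollary}
We have $C_n\le4(1-1/n)^{1/n}<4$ for all $n\ge2$. As $n\to\infty$,
$$
\Big(\frac{C_n}4\Big)^n=\sqrt{\frac2{\pi en}}\,\big(1+O(n^{-1/300})\big)
\quad\text{and}\quad0\le K_n-(n!)^{1/n}C_n=O(n^{-1/300}).
$$
\end{corollary}

By uniqueness, $p_n(-x)=(-1)^np_n(x)$. When $n=2$ we recover Kershner's parabola. When $n=3$ we have
$p_3(x)=\mu_3(x^3-x)+\pi x/2$, where $\mu_3$ is determined by $\int_0^1x\sin p_3(x)\,dx=0$ and the
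bound $|p_3|\le\pi/2$. The numerical value reported for this case in \cite{ro} is $2.6396\ldots$. In
general $p_n$ can be computed by maximising the concave function $\log\mathcal F$.

We expect that $K_n=(n!)^{1/n}C_n$ for every $n$, so that $p_n$ is extremal among all phases with
$|f^{(n)}|\ge\la$. This is Kershner's theorem when $n=2$. We have not proved it for $n\ge3$; the
corollary shows only that the difference between the two sides tends to zero.

\end{document}
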